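\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\grow}{g_{\mathrm{row}}}
\newcommand{\gcol}{g_{\mathrm{col}}}
\newcommand{\reg}[2]{#1\langle #2\rangle}
\newcommand{\Solve}{\textsc{Solve}}

\title{A Dichotomy for the Workflow Satisfiability Problem\\ with Binary Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Workflow Satisfiability Problem (WSP)} asks for an assignment of a few tasks to many users that respects authorization lists and constraints. It is the conservative \emph{Constraint Satisfaction Problem (CSP)} with few variables and a large domain. Cohen, Crampton, Gagarin, Gutin and Jones asked which constraint languages make this problem fixed-parameter tractable (FPT).

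We answer the question for all hereditary languages of binary constraints. Call a language \emph{wild} if instances with a bounded number of tasks and constraints can express every finite binary relation, and \emph{tame} otherwise. WSP is W[1]-hard for every wild language. For every tame language, one generic algorithm solves WSP in time $f(k+m)\,n^6$, where $k$, $m$ and $n$ are the numbers of tasks, constraints and users. The problem remains FPT when user-independent constraints of any arity are added.

The result gives an FPT versus W[1]-hard dichotomy for list homomorphism, and for subgraph isomorphism with lists, on every hereditary class of host graphs. Its tractable side properly contains the monadically dependent classes, which form the limit of tractability for first-order model checking.
\end{abstract}

\section{Introduction}

\subsection{The Workflow Satisfiability Problem}

A workflow consists of tasks, each of which must be given to a user authorized to perform it. Business rules restrict the users who may be given related tasks. A claim may have to be prepared and approved by different people, by members of one department, or by a junior and a senior employee. Each such rule is specified by a pair of tasks and a binary relation on the users~\cite{Cr05}. The \emph{Workflow Satisfiability Problem (WSP)} is to find an assignment that obeys all the rules, or to report that there is none.

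Workflows usually have far fewer tasks than users, so Wang and Li~\cite{WL} took the number $k$ of tasks as a parameter. A problem with parameter $\kappa$ is \emph{fixed-parameter tractable} (FPT) if one algorithm solves it in time $f(\kappa)$ times a fixed polynomial in the input size.\footnote{As in~\cite{DMT26}, we do not require $f$ to be computable, since we make no effectivity assumption about languages. Remark~\ref{rem:computable} gives a condition under which it is.} Wang and Li showed that WSP is W[1]-hard in general and FPT for the relations $=$ and $\ne$. Crampton, Gutin and Yeo~\cite{CGY} treated regular constraints and equivalence relations. Seniority constraints are tractable for some hierarchies and W[1]-hard for arbitrary partial orders~\cite{CCGJR}.

Cohen et al.~\cite{CCGGJ} raised the general question: \emph{for which constraint languages is WSP fixed-parameter tractable?} They gave a sufficient condition, namely that partial plans fall into few classes of indistinguishable plans. They applied it to user-independent constraints, to equivalence relation constraints, and to the union of the two. Later work enlarged the list of tractable languages~\cite{CGGJW,KG} and sharpened the lower bounds~\cite{GW}, but did not give a condition that is both necessary and sufficient.

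\subsection{Relation Between WSP, CSP and Model Checking}

WSP is the \emph{Constraint Satisfaction Problem (CSP)} with arbitrary unary constraints, known as conservative CSP. Bulatov~\cite{Bul} classified its complexity over each fixed finite domain. That classification does not settle our question, because every problem over a fixed domain is FPT in the number of variables. Grohe~\cite{Gro} obtained a parameterized classification from the other side, in which the constraint scopes are restricted and the relations are arbitrary. If both sides may be restricted in arbitrary ways, then every problem in W[1] arises~\cite{RW}.

Two lines of work are closest to ours. Jonsson et al.~\cite{JLVW} study CSPs with few variables whose relations are obtained from a fixed finite language by unary maps. For monotone maps and binary relations they prove a dichotomy using twin-width. Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT26}, building on joint work with Pilipczuk~\cite{DMPT}, recently proved that first-order model checking is FPT on every \emph{monadically dependent} class of binary structures. These are the classes in whose colourings no fixed first-order formula encodes all graphs. Their theorem makes WSP tractable on all such classes.

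On all other hereditary graph classes, first-order model checking is hard~\cite{DMT24}. WSP need not be, because a workflow cannot negate a relation. For example, relations closed under taking minima give polynomial-time problems~\cite{JC}, although first-order formulas can encode all graphs in them. The expressive power of negation-free formulas on sparse graphs is studied in~\cite{MS}. A classification of WSP has to account both for structural reasons for tractability, such as monadic dependence, and for algebraic ones, such as closure under minima.

\subsection{Outline of the Paper}

There is an evident way for WSP to be hard: small instances, with suitable authorization lists, may be able to simulate an arbitrary binary constraint. We call such languages \emph{wild} and all others \emph{tame}. Our main result is that, for binary constraints, this is the only source of hardness. One algorithm, which is told nothing about the language, is a fixed-parameter algorithm for every tame language. Section~\ref{sec:background} gives the definitions and the precise statement (Theorem~\ref{thm:main}).

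Section~\ref{sec:crossings} introduces a grid-like configuration, called a \emph{crossing}, and shows that large crossings make a language wild.

Section~\ref{sec:algorithm} presents the algorithm. Like that of Cohen et al., it keeps one partial plan for each \emph{pattern}. Here, however, plans with the same pattern are only approximately indistinguishable. If none of the stored plans can be completed, we use these failures and path consistency to build a graph in which every valid plan is a clique. We prove that either this graph has small balls once a few vertices are removed, or there is a large crossing. Small balls permit an efficient recursion. The section ends with the matching hardness result. The proofs do not use the model checking theorem or the algebraic theory of CSP.

Section~\ref{sec:unions} shows that user-independent constraints and sparse conflict-of-interest constraints can be added to any tame language, and derives the dichotomies for graphs. Section~\ref{sec:conclusion} discusses what remains open.

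\section{Background}\label{sec:background}

An \emph{instance} of WSP is a tuple $(S,U,A,C)$. Here $S$ is a set of $k$ tasks, $U$ is a set of $n$ users, $A(s)\subseteq U$ is the authorization list of the task $s$, and $C$ is a set of $m$ constraints. Until Section~\ref{sec:unions}, every constraint is \emph{binary}: it is a triple $(s,s',R)$ with $s,s'\in S$ and $R\subseteq U\times U$, and $R$ is given as a Boolean matrix. A \emph{plan} $\pi:S\to U$ is \emph{valid} if $\pi(s)\in A(s)$ for every task and $(\pi(s),\pi(s'))\in R$ for every constraint. The \emph{parameter} of the instance is $\kappa=k+m$. We write $[t]=\{1,\dots,t\}$.

\subsection{WSP Constraint Languages}

\begin{definition}
A \emph{language} $\cL$ is a class of pairs $(U,\cR)$, where $U$ is a finite set and $\cR$ is a set of binary relations on $U$. We require $\cL$ to be closed under renaming users, and to be \emph{hereditary}, that is, closed under restricting all relations to a subset of $U$. An instance with user set $U$ is \emph{over $\cL$} if there is a pair $(U,\cR)\in\cL$ such that $\cR$ contains all its relations. WSP$(\cL)$ is the restriction of WSP to instances over $\cL$.
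\end{definition}

Heredity is natural for WSP, since authorization lists can already exclude any set of users.

\begin{definition}
Take an instance with distinct tasks $x,y$, and two sequences of users $u_1,\dots,u_L$ and $v_1,\dots,v_{L'}$, in which repetitions are allowed. With these data, the instance \emph{expresses} the relation
\[
\{(a,b)\in[L]\times[L'] : \text{some valid plan has }\pi(x)=u_a\text{ and }\pi(y)=v_b\}.
\]
A language $\cL$ is \emph{wild} if there is a constant $\kappa_0$ such that, for all $L$ and $L'$, every relation $Q\subseteq[L]\times[L']$ is expressed by an instance over $\cL$ with parameter at most $\kappa_0$. Otherwise $\cL$ is \emph{tame}.
\end{definition}

Thus tameness is the analogue of monadic dependence for primitive positive formulas. In particular, every monadically dependent class of binary structures over a finite signature gives a tame language.

\begin{example}\label{ex:sites}
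Suppose each user has a department and a site, and the relations are ``same department'' and ``same site''. Take the users $(a,b)$ with $0\le a,b\le L$, and three tasks $x,y,z$. Require that $x,z$ be performed in the same department and $z,y$ at the same site. Put $u_a=(a,0)$, $v_b=(0,b)$, $A(x)=A(y)=U$ and $A(z)=Q\subseteq[L]^2$. This instance expresses $Q$, so the language is wild.
\end{example}

\begin{example}\label{ex:ceilings}
Suppose the users are linearly ordered by rank, and allow the relation $\{(u,v):u\le c(v)\}$ for every function $c:U\to U$. We may think of $c(v)$ as the most senior user whose work $v$ can approve. This language is not monadically dependent, even with three relations, since the order and the functions are first-order definable.

It is nevertheless tame. The pointwise minimum of two valid plans is valid. Suppose an instance expressed $\ne$ on $[3]$, which we view as a six-cycle on the users $u_a$ and $v_b$. Let $v$ be the largest $v_b$, let $u<u'$ be its neighbours, and let $v'$ be the other neighbour of $u'$. The minimum of $(u,v)$ and $(u',v')$ is $(u,v')$. This creates a four-cycle, a contradiction.
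\end{example}

We can now state the main result. ETH denotes the Exponential Time Hypothesis.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for WSP with binary constraints such that the following holds for every language $\cL$.
\begin{enumerate}
\item If $\cL$ is tame, then the algorithm solves WSP$(\cL)$ in time $f(\kappa)\,n^6$, for some function $f$ depending on $\cL$.
\item If $\cL$ is wild, then WSP$(\cL)$ is W[1]-hard. Moreover, it has no algorithm of running time $f(\kappa)\,n^{o(\kappa/\log\kappa)}$ unless the ETH fails.
\end{enumerate}
\end{theorem}

\begin{remark}
If the sets $\cR$ have bounded size, or are closed under intersection, then we may assume $m=O(k^2)$. In these cases Theorem~\ref{thm:main} classifies WSP$(\cL)$ with the number of tasks as the only parameter. For any other language, apply the theorem to its closure under intersection. Tractability in $k$ transfers at once, and hardness transfers under non-uniform reductions. Indeed, the reduction in Section~\ref{sec:hard} uses one set of relations for each domain size. Each of these is an intersection of at most $n^2$ relations of the original language, which can be supplied as advice.
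\end{remark}

\subsection{Compatibility Graphs}

Let $S=\{s_1,\dots,s_k\}$, and absorb any constraints $(s,s,R)$ into the authorization lists. The \emph{compatibility graph} of the instance has vertex set $V=V_1\cup\dots\cup V_k$, where the \emph{part} $V_i$ is $\{i\}\times A(s_i)$. Vertices $(i,u)$ and $(j,v)$ are adjacent if $i\ne j$ and assigning $u$ to $s_i$ and $v$ to $s_j$ satisfies all constraints between these tasks. Valid plans correspond to cliques with one vertex in each part, which we call \emph{solutions}. We write $N(v)$ for the neighbourhood of $v$.

Let $\cG_\kappa(\cL)$ be the class of compatibility graphs of instances over $\cL$ with parameter at most $\kappa$. It is closed under deleting vertices and deleting whole parts. We need two standard tools.

\begin{lemma}\label{lem:vc}
If $\cL$ is tame, then for every $\kappa$ there is an integer $d\ge1$ with the following property. For every graph in $\cG_\kappa(\cL)$, every part $V_i$ and every $X\subseteq V$, there are at most $(|X|+1)^d$ distinct sets $N(v)\cap X$ with $v\in V_i$.
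\end{lemma}

\begin{proof}
Suppose that the neighbourhoods of the vertices of $V_i$ shatter a set of $L$ vertices of $V_j$. Then the tasks $s_i,s_j$, with the constraints between them, express every relation on $[L]$. So $L$ is bounded by a constant $d_0$ depending only on $\cL$ and $\kappa$. By the Sauer--Shelah lemma~\cite{Sau,She}, there are at most $(|X|+1)^{d_0}$ sets $N(v)\cap X\cap V_j$. Multiply these bounds over $j$.
\end{proof}

For points $p,q$ of the plane, $\sgn(q-p)\in\{-1,0,1\}^2$ is the vector of signs of the coordinates of $q-p$. We abbreviate $\pm1$ to $\pm$.

\begin{lemma}\label{lem:ramsey}
For all $c$ and $t$ there is a $t'$ with the following property. If the ordered pairs of (not necessarily distinct) points of $[t']^2$ are coloured with $c$ colours, then on some $t\times t$ subgrid the colour of $(p,q)$ depends only on $\sgn(q-p)$.
\end{lemma}

\begin{proof}
Colour each $2\times2$ subgrid by the list of colours of its sixteen ordered pairs of points. By the Product Ramsey Theorem~\cite{GRS}, for large $t'$ there is a $(t+1)\times(t+1)$ subgrid all of whose $2\times2$ subgrids have the same colour. Remove its last row and column. Any remaining pair of points extends to a $2\times2$ subgrid, using the removed row or column when needed. The position of the pair in that subgrid is determined by its sign vector.
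\end{proof}

\section{Crossings}\label{sec:crossings}

In Example~\ref{ex:sites}, the user $(a,b)$ connects row $a$ of a grid to column $b$. We now describe a much looser kind of connection that still makes a language wild. The name, and the use of Ramsey's theorem to obtain such grids, come from the obstructions to monadic dependence in~\cite{DMT24}. Our conditions are different, because we must work without negation.

Let $G$ be a compatibility graph and let $W$ be a finite indexed family of maps $g:[t]^2\to V$, each taking values in a single part. Call $W$ \emph{homogeneous} if for all $g,g'\in W$ there is a set $\Sigma(g,g')\subseteq\{-1,0,1\}^2$ such that
\[
g(p)\text{ is adjacent to }g'(q)\iff \sgn(q-p)\in\Sigma(g,g').
\]
We always assume $t\ge2$, so that $\Sigma(g',g)=-\Sigma(g,g')$. A \emph{direction} is a vector $\theta\in\{+,-\}^2$. The ordered pair $(g,g')$ is a \emph{$\theta$-arc} if $(0,0)\in\Sigma(g,g')$ and $\theta\notin\Sigma(g,g')$. A \emph{$\theta$-walk} is a directed walk consisting of one or more $\theta$-arcs.

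\begin{definition}\label{def:crossing}
A \emph{crossing} of order $t$ is a homogeneous family $W$, together with subfamilies $W_0\subseteq W_1\subseteq W_2\subseteq W_3=W$ and members $\grow,\gcol\in W_0$, such that:
\begin{enumerate}
\item $\grow(a,b)$ depends only on $a$, and $\gcol(a,b)$ depends only on $b$;
\item for every direction $\theta$, every $j\in\{0,1,2\}$ and all $g,g'\in W_j$, there is a $\theta$-walk from $g$ to $g'$ inside $W_{j+1}$.
\end{enumerate}
\end{definition}

\begin{example}
In Example~\ref{ex:sites}, take $Q=[L]^2$. Consider the three maps that send $(a,b)$ to the users $(a,0)$, $(a,b)$ and $(0,b)$, in the parts of $x$, $z$ and $y$ respectively. For every $\theta$, the middle map is joined to each of the others by $\theta$-arcs in both directions. So these maps form a crossing with $W_0=W_3$.
\end{example}

\begin{lemma}\label{lem:crossing}
Suppose that, for some $\kappa$ and $c$, the graphs in $\cG_\kappa(\cL)$ contain crossings of arbitrarily large order with $|W|\le c$. Then $\cL$ is wild.
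\end{lemma}

\begin{proof}
Fix $L$ and take a crossing of order $8L+1$. Rename the coordinates, preserving their order, as the multiples of $1/2$ in $[-2L,2L]$.

A \emph{register} is a sequence of $L$ vertices from one part. We say that a relation on $[L]$ is \emph{definable} between two registers if it is expressed, with respect to their sequences of users, by an instance whose two distinguished tasks have exactly these users as their lists. All instances in this proof use the users and relations of the instance containing the crossing. Their parameters will be bounded in terms of $\kappa$ and $c$ alone.

Adjacency between two registers in different parts is definable, by copying the constraints between the corresponding tasks. Definable relations are closed under converse. They are closed under composition and intersection, by identifying distinguished tasks that have the same register. We may also re-index a register by any function $[L]\to[L]$, shrinking its list accordingly. Two registers are \emph{linked} if the equality relation on $[L]$ is definable between them.

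For $g\in W$ and a sequence of points $p=(p_1,\dots,p_L)$, let $\reg{g}{p}$ be the register $(g(p_1),\dots,g(p_L))$. Call $p$ a \emph{chain} if there is a direction $\theta$ with $\sgn(p_{l'}-p_l)=\theta$ whenever $l<l'$.

\medskip\noindent\emph{Step 1: all registers $\reg{g}{p}$, with $g\in W_2$ and $p$ a chain, are linked to one another.}
Let $p$ have direction $\theta$. If $(g,g')$ is a $\theta$-arc, then adjacency between $\reg{g}{p}$ and $\reg{g'}{p}$ contains every pair $(l,l)$, and contains only pairs $(l,l')$ with $l'\le l$. Both properties are preserved by composition along a $\theta$-walk. For $g,g'\in W_2$ there are $\theta$-walks of length at most $c$ in both directions. Intersecting one of the resulting relations with the converse of the other links $\reg{g}{p}$ to $\reg{g'}{p}$.

Given two chains $p$ and $q$, let $p'$ have the first coordinates of $p$ and the second coordinates of $q$. Then $p'$ is a chain, $\reg{\grow}{p}=\reg{\grow}{p'}$ and $\reg{\gcol}{p'}=\reg{\gcol}{q}$. Composing three links proves the claim.

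Fix one of these registers and call it $\mathbf b$. The reverse of a chain is a chain, so the reversal $l\mapsto L+1-l$ is definable between $\mathbf b$ and $\mathbf b$.

\medskip\noindent\emph{Step 2: comparing coordinates of arbitrary points.}
For $\sigma\in\{+,-\}$, let $\Row_\sigma$ be the smallest subset of $W_2$ closed under the following rules, in which $g,g'\in W_2$.
\begin{itemize}
\item[(R1)] $\grow\in\Row_\sigma$.
\item[(R2)] If $\Sigma(g,g')$ omits $(\sigma,\tau)$ and contains $(\sigma',\tau)$, for some $\tau\in\{+,-\}$ and $\sigma'\in\{0,-\sigma\}$, then $g'\in\Row_\sigma$.
\item[(R3)] If $g\in\Row_\sigma$, and $\Sigma(g,g')$ contains $(0,0)$ but no vector with first entry $\sigma$, then $g'\in\Row_\sigma$.
\end{itemize}
Define $\Col_\tau$ symmetrically, using $\gcol$ and exchanging the two coordinates.

Let $\alpha,\beta:[L]\to[L]$ be arbitrary and put $p_l=(\alpha(l),\beta(l))$. We claim that for every $g\in\Row_\sigma$ there is a relation $Q$, definable between $\reg{g}{p}$ and $\mathbf b$, such that
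\begin{equation}\label{eq:port}
(l,\alpha(l))\in Q\ \text{ for all }l,\qquad\text{and}\qquad (l,z)\in Q\ \Longrightarrow\ \sigma\alpha(l)\le\sigma z .
\end{equation}
We use induction on a derivation, which needs at most $c$ rules.

For (R1), the register $\reg{\grow}{p}$ is obtained from $(\grow(z,z))_{z\in[L]}$ by re-indexing with $\alpha$. The latter register is linked to $\mathbf b$, so we may take $Q$ to be the graph of $\alpha$.

For (R2), consider the chain $q_z=(z-\sigma'/2,\,-\tau(L+z))$. The second entry of $\sgn(p_l-q_z)$ is always $\tau$. The first entry is $\sigma'$ if $z=\alpha(l)$, and it is $\sigma$ if $\sigma\alpha(l)>\sigma z$. So adjacency between $\reg{g'}{p}$ and $\reg{g}{q}$ satisfies~\eqref{eq:port}, and $\reg{g}{q}$ is linked to $\mathbf b$.

For (R3), adjacency between $\reg{g'}{p}$ and $\reg{g}{p}$ contains every pair $(l,l)$, and contains only pairs $(l,l')$ with $\sigma\alpha(l)\le\sigma\alpha(l')$. Compose it with the relation already obtained for $g$.

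This proves the claim. By symmetry it holds for $\Col_\tau$, with $\beta,\tau$ in place of $\alpha,\sigma$.

\medskip\noindent\emph{Step 3: some map lies in three of the four sets $\Row_+,\Row_-,\Col_+,\Col_-$.}
Let $(g,g')$ be a $(\sigma,\tau)$-arc inside $W_2$. Then
\begin{equation}\label{eq:step}
g\in\Row_\sigma\ \Longrightarrow\ g'\in\Row_\sigma,\ \text{ or both }g'\in\Col_\tau\text{ and }g\in\Col_{-\tau}.
\end{equation}
Indeed, if $\Sigma(g,g')$ has no vector with first entry $\sigma$, then (R3) applies. Otherwise $\Sigma(g,g')$ contains some $(\sigma,\tau')$ and omits $(\sigma,\tau)$. The column version of (R2) then applies to both $(g,g')$ and $(g',g)$.

By~\eqref{eq:step} and its symmetric version, no $(\sigma,\tau)$-arc inside $W_2$ leaves the set $\Row_\sigma\cup\Col_\tau$. This set contains $\grow$, so it contains $W_1$. As this holds for all $\sigma$ and $\tau$, every member of $W_1$ lies in $\Row_+\cap\Row_-$ or in $\Col_+\cap\Col_-$.

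Take a $(+,+)$-walk from $\grow$ to $\gcol$ inside $W_1$. It starts in the first of these intersections and ends in the second. Hence it has an arc $(g,g')$ with $g\in\Row_+\cap\Row_-$ and $g'\in\Col_+\cap\Col_-$. By~\eqref{eq:step}, $g'\in\Row_+$ or $g\in\Col_-$, as required.

\medskip\noindent\emph{Step 4: expressing every relation.}
By symmetry, assume that $g\in\Row_+\cap\Row_-\cap\Col_\tau$. Given $\beta:[L]\to[L]$, apply Step~2 with $p_l=(l,\beta(l))$. The intersection of the two row relations links $\reg{g}{p}$ to $\mathbf b$. The column relation therefore gives a relation $Q_\beta$ definable between $\mathbf b$ and $\mathbf b$. It contains the graph of $\beta$, and all its pairs $(l,z)$ satisfy $\tau\beta(l)\le\tau z$. The composition of $Q_{L+1-\beta}$ with the reversal also contains the graph of $\beta$, and its pairs satisfy the opposite inequality. The intersection of these two relations is the graph of $\beta$.

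Finally, let $L=L_0^2$. Every nonempty relation on $[L_0]$ has the form $\{(\beta(l),\beta'(l)):l\in[L]\}$, so it is the composition of the converse of one function with another. The empty relation is expressed using an empty list. The parameters of our instances do not depend on $L$, so $\cL$ is wild.
\end{proof}

\section{A Generic Algorithm for WSP}\label{sec:algorithm}

The algorithm is recursive and uses two integers $\lambda$ and $r$, which stay fixed throughout the recursion. Eventually $r$ will be a constant and $\lambda$ a small power of $n$.

In the first two subsections, $G$ is a compatibility graph with $k\ge2$ parts, each having at least $\lambda$ vertices. Let $\nu$ be the size of the largest part. Since the parts may have very different sizes, we measure sets of vertices by the probability distribution
\[
\mu(v)=\frac1{k|V_i|}\qquad(v\in V_i).
\]

\subsection{Patterns and Representatives}\label{sec:patterns}

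We first group vertices with nearly equal neighbourhoods, by the usual method of nets~\cite{HW}. Choose a set $X\subseteq V$ that meets every symmetric difference $N(u)\mathbin\triangle N(v)$ of measure greater than $\lambda^{-13}$. We do this greedily. At each step some vertex lies in more than a $\lambda^{-13}$ fraction of the sets not yet met, so
\begin{equation}\label{eq:net}
|X|\le 2\lambda^{13}\ln|V|+1 .
\end{equation}
Two vertices of one part are in the same \emph{coarse class} if they have the same neighbours in $X$. Their neighbourhoods then differ in a set of measure at most $\lambda^{-13}$.

For a nonempty proper subset $T$ of $[k]$, a \emph{coarse pattern on $T$} is a choice of one coarse class in each part $V_i$ with $i\in T$. If some clique $w=(w_i)_{i\in T}$ has its vertices in the chosen classes, we fix one such clique as the \emph{representative} of the pattern. Finding a representative is a problem with fewer than $k$ parts. So is deciding whether a given representative extends to a solution.

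Let $Y$ be the set of all vertices of all representatives. Two vertices of one part are in the same \emph{fine class} if they have the same neighbours in $X\cup Y$. A \emph{fine pattern} is a tuple $B=(B_1,\dots,B_k)$, where $B_i$ is a fine class in $V_i$. It determines a coarse pattern on each $T$.

\begin{definition}\label{def:live}
A fine pattern $B$ is \emph{live} if the following conditions hold for every nonempty proper subset $T$ of $[k]$.
\begin{itemize}
\item[(L1)] The coarse pattern determined by $B$ on $T$ has a representative, denoted by $w^{B,T}$.
\item[(L2)] For \emph{every} representative $w$ of a coarse pattern on $T$, there are $i\in T$ and $j\notin T$ such that $w_i$ has no neighbour in $B_j$.
\end{itemize}
\end{definition}

Next we enforce path consistency~\cite{Mon} separately in each live pattern $B$. For $Z\subseteq V$, consider the sets $E$ of edges of $G$ inside $(B_1\cup\dots\cup B_k)\setminus Z$ with the following property: for every $uv\in E$, each part containing neither $u$ nor $v$ has a vertex $z$ with $uz,vz\in E$. A union of such sets has the same property, so there is a largest one, $E(B,Z)$. It can be found in time $O(|V|^3)$ by repeatedly deleting offending edges, keeping a count of triangles for each edge and part. Let $\Gamma(Z)$ be the graph on $V\setminus Z$ whose edge set is the union of the sets $E(B,Z)$ over all live patterns $B$.

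\begin{lemma}\label{lem:clique}
If no representative extends to a solution, then every solution disjoint from $Z$ is a clique of $\Gamma(Z)$.
\end{lemma}

\begin{proof}
Let $(v_1,\dots,v_k)$ be such a solution and $B$ its fine pattern. The cliques $(v_i)_{i\in T}$ give (L1). If $w$ is a representative on $T$, then $w$ and $(v_j)_{j\notin T}$ do not form a solution, so some $w_i$ is not adjacent to some $v_j$ with $j\notin T$. Since $w_i\in Y$, it has no neighbour in $B_j$. Thus $B$ is live. The edges of the solution have the property defining $E(B,Z)$, so they belong to it.
\end{proof}

\subsection{Separating the Live Patterns}\label{sec:separation}

We show that, for a tame language, there is a small set $Z$ such that most balls of $\Gamma(Z)$ are small. This is an analogue of the flip-separability of monadically dependent classes~\cite{Sep}. In our setting $G$ itself need not have any such property. It appears only after we pass to live patterns.

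\begin{definition}\label{def:linkage}
Let $x_0,\dots,x_\ell$ be a walk in $\Gamma(Z)$ with $\ell\ge1$. A \emph{linkage} $\Lambda$ of length $\ell$ from $x_0$ to $x_\ell$ consists of live patterns $B^1,\dots,B^\ell$ with $x_{h-1}x_h\in E(B^h,Z)$, edge-labelled graphs $F^0\subseteq\dots\subseteq F^{3k}$, and a map $\varphi$ from their nodes to $V$, constructed as follows.
\begin{enumerate}
\item $F^0$ is a path with $\ell$ edges, labelled $1,\dots,\ell$ in order, and $\varphi$ maps it onto the walk.
\item To obtain $F^{j+1}$, consider each edge $gg'$ of $F^j$, say with label $h$, and each part containing neither $\varphi(g)$ nor $\varphi(g')$. Add a new node, joined to $g$ and $g'$ by edges labelled $h$. Map it into that part so that both new edges are mapped into $E(B^h,Z)$.
\end{enumerate}
The \emph{shape} of $\Lambda$ consists of the labelled graphs $F^j$ and the part to which each node is mapped. We write $v\in\Lambda$ if $v$ is in the image of $\varphi$.
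\end{definition}

By the definition of $E(B,Z)$, every such walk has a linkage, and this linkage avoids $Z$. When $k\le\kappa$, a linkage of length at most $r$ has at most $c_1=2r(2\kappa)^{3\kappa}$ nodes. Every linkage is also a linkage in $\Gamma(\emptyset)$, and there linkages can be reversed and concatenated.

The \emph{exceptional set} $D(\Lambda)$ is the union of the sets
\[
N(\varphi(g))\mathbin\triangle N\bigl(w_i^{B^h,T}\bigr).
\]
Here $h$ is a label, $g$ is an end of an edge labelled $h$, $V_i$ is the part containing $\varphi(g)$, and $T$ is a proper subset of $[k]$ containing $i$. In each term the two vertices lie in the same coarse class. For linkages of length at most $2r$ we therefore have
\begin{equation}\label{eq:exceptional}
\mu(D(\Lambda))\le c_2\lambda^{-13},
\end{equation}
where $c_2$ depends only on $\kappa$ and $r$.

\begin{lemma}\label{lem:cut}
Let $\Lambda,\Lambda'$ be linkages of the same shape, with maps $\varphi,\varphi'$, and suppose that $\Lambda'$ avoids $D(\Lambda)$. Let $0\le j\le2k$ and let $g,g'$ be nodes of $F^j$. Then $F^{j+k}$ has a walk $g=g_0,\dots,g_l=g'$ with $l\ge1$ such that $\varphi(g_{a-1})$ is not adjacent to $\varphi'(g_a)$ for any $a\in[l]$.
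\end{lemma}

\begin{proof}
The graph $F^j$ is connected and has an edge, so it suffices to treat the case where $gg'$ is an edge. Let $h$ be its label, and let $B$ and $B'$ be the $h$th patterns of $\Lambda$ and $\Lambda'$. Call the ends of edges labelled $h$ the \emph{$h$-nodes}. Define a digraph on $[k]$ with an arc $i\to i'$, for $i\ne i'$, if $\varphi(e)$ is not adjacent to $\varphi'(e')$ for any $h$-node $e$ in part $i$ and any $h$-node $e'$ in part $i'$.

This digraph is strongly connected. To see this, let $T$ be a nonempty proper subset of $[k]$. Apply (L2) for the pattern $B'$ to the representative $w=w^{B,T}$. We obtain $i\in T$ and $i'\notin T$ such that $w_i$ has no neighbour in $B'_{i'}$. Let $e,e'$ be $h$-nodes in parts $i,i'$. The vertex $\varphi'(e')$ lies in $B'_{i'}$, so it is not in $N(w_i)$. It is also not in $N(\varphi(e))\mathbin\triangle N(w_i)$, which is a subset of $D(\Lambda)$. Hence it is not adjacent to $\varphi(e)$, and $i\to i'$ is an arc leaving $T$.

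Take a directed path $i_0\to\dots\to i_l$ from the part of $g$ to the part of $g'$, where $1\le l<k$. It remains to find a path from $g$ to $g'$ in $F^{j+l-1}$ that visits these parts in order and has all edges labelled $h$. For $l=1$, take the edge $gg'$. For $l>1$, the graph $F^{j+1}$ has a node $g_1$ in part $i_1$ joined to both $g$ and $g'$ by edges labelled $h$. Apply induction on $l$ to the edge $g_1g'$.
\end{proof}

The next lemma says that linkages cannot connect many pairs while spreading evenly over the vertices. Its proof uses dependent random choice; see~\cite{FS}.

\begin{lemma}\label{lem:spread}
Let $\cL$ be tame, let $G\in\cG_\kappa(\cL)$, and let $\lambda$ be sufficiently large in terms of $\cL$, $\kappa$ and $r$. Put $M=2\lambda^3$. Then there is no random linkage $\Lambda$ of length at most $r$ such that, for all vertices $x,y,v$,
\[
\Pr[\Lambda\text{ goes from }x\text{ to }y]\le M\mu(x)\mu(y)
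\qquad\text{and}\qquad
\Pr[v\in\Lambda]\le M\mu(v).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crossing}, there is a $t\ge2$ such that no graph in $\cG_\kappa(\cL)$ has a crossing of order $t$ with $|W|\le2c_1$. Colour an ordered pair of linkages of length at most $2r$ by their two shapes and by the set of pairs of nodes, one from each, whose images are adjacent. The number of colours is bounded in terms of $\kappa$ and $r$. Let $t'$ be given by Lemma~\ref{lem:ramsey} for this number of colours and this $t$. Note that $t'$ does not depend on $\lambda$ or $G$.

Suppose that $\Lambda$ exists. The vertices $y$ with $\Pr[\Lambda\text{ ends at }y]<\mu(y)/2$ account for probability at most $1/2$. Condition on $\Lambda$ not ending at such a vertex. The new distribution satisfies
\begin{equation}\label{eq:conditioned}
\Pr[v\in\Lambda]\le2M\mu(v),\qquad
\Pr[\Lambda\text{ starts at }x\mid\Lambda\text{ ends at }y]\le2M\mu(x).
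\end{equation}
Define a random \emph{double linkage} as follows. Draw $y$ from the distribution of the last vertex of $\Lambda$. Draw two independent copies of $\Lambda$ conditioned to end at $y$, and concatenate the first with the reverse of the second. The result contains a given vertex $v$ with probability at most $4M\mu(v)$. Let $\xi(x,x')$ be the probability that it goes from $x$ to $x'$.

We now construct a grid of double linkages. Draw a single $y$ as above. Given $y$, draw $x_1,\dots,x_{t'},x'_1,\dots,x'_{t'}$ independently, each distributed as the first vertex of $\Lambda$ conditioned to end at $y$. Each pair $(x_a,x'_b)$ has distribution $\xi$. Independently for each $p=(a,b)\in[t']^2$, let $\Lambda_p$ be a fresh double linkage conditioned to go from $x_a$ to $x'_b$. Its middle vertex need not be $y$.

Let $p,q$ differ in both coordinates. We bound the probability that $\Lambda_q$ meets $D(\Lambda_p)$. Call a pair $(x,x')$ \emph{rare} if $\xi(x,x')<\mu(x)\mu(x')/M$. The ends of $\Lambda_q$ form a rare pair with probability at most $1/M$. Given $y$, the ends of $\Lambda_q$ are independent of $\Lambda_p$ and of each other. So, conditionally on $y$ and $\Lambda_p$, they equal a given pair $(x,x')$ that is not rare with probability at most
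\[
4M^2\mu(x)\mu(x')\le4M^3\xi(x,x'),
\]
by~\eqref{eq:conditioned}. Consequently, under the same conditioning, the probability that the ends of $\Lambda_q$ are not rare and $v\in\Lambda_q$ is at most $4M^3\cdot4M\mu(v)$. Summing over $v\in D(\Lambda_p)$ and using~\eqref{eq:exceptional} gives
\[
\Pr[\Lambda_q\text{ meets }D(\Lambda_p)]\le\frac1M+16M^4c_2\lambda^{-13}=\frac1{2\lambda^3}+\frac{256c_2}{\lambda}.
\]
For large $\lambda$ this is less than $(t')^{-4}$. Hence there is an outcome in which $\Lambda_q$ avoids $D(\Lambda_p)$ whenever $p$ and $q$ differ in both coordinates.

Fix this outcome, give $(p,q)$ the colour of $(\Lambda_p,\Lambda_q)$, and pass to the $t\times t$ subgrid provided by Lemma~\ref{lem:ramsey}. All its linkages have the same shape. Identify each node $g$ of this shape with the map $p\mapsto\varphi_p(g)$, where $\varphi_p$ is the map of $\Lambda_p$. These maps form a homogeneous family with at most $2c_1$ members. Let $W_j$ consist of the nodes of $F^{jk}$, and let $\grow$ and $\gcol$ be the first and last nodes of $F^0$.

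The first condition of Definition~\ref{def:crossing} holds because $\Lambda_{(a,b)}$ goes from $x_a$ to $x'_b$. For the second, let $\theta$ be a direction, choose $p,q$ with $\sgn(q-p)=\theta$, and apply Lemma~\ref{lem:cut} to $\Lambda_p$ and $\Lambda_q$. Each step $(g,g')$ of the resulting walk has $\theta\notin\Sigma(g,g')$. It also has $(0,0)\in\Sigma(g,g')$, because $\varphi_p$ maps edges to edges. So the walk is a $\theta$-walk. We have found a crossing of order $t$, a contradiction.
\end{proof}

We make Lemma~\ref{lem:spread} algorithmic by the following \emph{separation procedure}. Its last step is the standard ball-growing argument~\cite{Awe}.

\begin{enumerate}
\item Maintain a multiset of linkages, initially empty, each with weight $(k\nu)^{-2}$. A vertex $v$ is \emph{full} if the linkages containing it have total weight at least $\mu(v)$. An ordered pair $(x,y)$ is \emph{full} if the linkages from $x$ to $y$ have total weight at least $\mu(x)\mu(y)$. Let $Z$ be the current set of full vertices. While some pair that is not full is joined in $\Gamma(Z)$ by a walk of length between $1$ and $r$, add a linkage for that walk and recompute $Z$ and $\Gamma(Z)$.
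\item Let $Z'$ be the set of vertices whose ball of radius $r$ in the final graph $\Gamma(Z)$ has measure greater than $1/\lambda$. Put $Z^*=Z\cup Z'$.
\item Start with the graph $\Gamma(Z)-Z'$ and repeat the following until it is empty. Pick a vertex, and let $H_j$ be its ball of radius $j$ in the current graph. Find the least $j\ge0$ with $\mu(H_{j+1})\le\lambda\mu(H_j)$. Output $H_{j+1}$ as a \emph{cluster} and delete $H_j$.
\end{enumerate}

\begin{lemma}\label{lem:separation}
The separation procedure adds at most $2(k\nu)^2$ linkages. If no representative extends to a solution, then every solution meets $Z^*$ or is contained in a cluster. Under the hypotheses of Lemma~\ref{lem:spread}, and if $\lambda^r\ge k\nu$, we also have
\[
\mu(Z^*)\le\frac1\lambda\qquad\text{and}\qquad\sum_{\text{clusters }H}\mu(H)^5\le\frac1{\lambda^3}.
\]
\end{lemma}

\begin{proof}
A new linkage contains no full vertex, and its pair of ends is not full. Its weight is at most $\mu(x)\mu(y)$ for all $x,y$. Hence the total weight through $v$ never exceeds $2\mu(v)$, and the total weight from $x$ to $y$ never exceeds $2\mu(x)\mu(y)$. The total weight $\omega$ of all linkages is therefore at most $2$, which bounds their number.

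By Lemma~\ref{lem:clique}, a solution disjoint from $Z^*$ is a clique of $\Gamma(Z)-Z'$. When a ball $H_j$ first removes one of its vertices, the whole clique lies in the cluster $H_{j+1}$.

Now assume the additional hypotheses. We have $\omega<\lambda^{-3}$, since otherwise a uniformly random member of the multiset would contradict Lemma~\ref{lem:spread}. Each linkage contains at most $c_1$ vertices, so $\mu(Z)\le c_1\omega$. If $x\in Z'$, then $(x,y)$ is full for every $y\ne x$ in the ball of radius $r$ around $x$. These vertices $y$ have total measure at least $1/(2\lambda)$, because $\mu(x)\le1/(2\lambda)$. Thus $\mu(Z')/(2\lambda)\le\omega$. For large $\lambda$ it follows that
\[
\mu(Z^*)\le c_1\lambda^{-3}+2\lambda^{-2}\le1/\lambda .
\]

In the last step of the procedure we always have $j<r$, since otherwise $\mu(H_r)>\lambda^r/(k\nu)\ge1$. So every cluster has measure at most $1/\lambda$. The deleted balls are disjoint, so the measures of the clusters sum to at most $\lambda$. The sum of their fifth powers is at most $\lambda^{-4}\cdot\lambda$.
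\end{proof}

\subsection{The Generic Algorithm}

Algorithm~\ref{alg:solve} combines these steps. Its analysis proves the first part of Theorem~\ref{thm:main}.

\begin{algorithm}[t]
\SetKwInOut{Input}{input}
\Input{A compatibility graph $G$ with parts $V_1,\dots,V_k$; global integers $\lambda$ and $r$}
\lIf{some part is empty}{\Return \textsc{null}}
\lIf{$k=1$}{\Return any vertex}
\If{some part $V_i$ has fewer than $\lambda$ vertices}{
  For each $v\in V_i$, call \Solve{} on the other parts, restricted to $N(v)$\;
  \Return a solution obtained in this way, or \textsc{null} if there is none\;
}
Compute $X$ and the coarse classes\;
\ForEach{nonempty proper $T\subset[k]$ and coarse pattern on $T$}{
  Call \Solve{} on the classes of the pattern, to find a representative $w$\;
  \If{$w$ exists}{
    Call \Solve{} on the parts outside $T$, restricted to the common neighbours of $w$\;
    \lIf{this gives a clique $w'$}{\Return $w\cup w'$}
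  }
}
Compute the live patterns and run the separation procedure\;
For each $i\in[k]$, call \Solve{} on $G$ with $V_i$ replaced by $V_i\cap Z^*$\;
For each cluster $H$, call \Solve{} on the parts $V_1\cap H,\dots,V_k\cap H$\;
\Return a solution found by one of these calls, or \textsc{null} if there is none\;
\caption{\Solve$(G)$}\label{alg:solve}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
There is a deterministic algorithm that solves every instance of WSP with binary constraints and, for each tame language $\cL$, runs in time $f(\kappa)\,n^6$ on instances over $\cL$, for some function $f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:separation} and induction on the recursion tree, \Solve{} gives a correct answer whenever it terminates. This holds for every input and all positive integers $\lambda$ and $r$.

Now fix a tame language $\cL$ and a value of $\kappa$. Let $d$ be given by Lemma~\ref{lem:vc}, and set
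\[
r=64d^2\kappa^3,\qquad\lambda=\bigl\lceil(\kappa n)^{1/r}\bigr\rceil,\qquad K=\lambda^{31d^2\kappa^2}.
\]
Assume that $n$, and hence $\lambda$, is sufficiently large in terms of $\cL$ and $\kappa$. Every graph in the recursion belongs to $\cG_\kappa(\cL)$ and satisfies $\lambda^r\ge k\nu$, so all of Lemma~\ref{lem:separation} applies. We show that \Solve{} takes at most $n^6$ steps.

We first count patterns. By~\eqref{eq:net}, $|X|+1\le\lambda^{14}$. By Lemma~\ref{lem:vc}, there are at most $2^\kappa\lambda^{14d\kappa}$ coarse patterns. Thus $|X\cup Y|+1\le\lambda^{15d\kappa}$, and there are at most $\lambda^{15d^2\kappa^2}$ fine patterns. In particular, one call makes at most $K$ calls with fewer parts.

Liveness is tested by comparing every fine pattern with every representative. The separation procedure has $O(\nu^2)$ rounds. Each round spends $O(\nu^3)$ steps per live pattern on path consistency, and $O(\nu^3)$ steps on finding a linkage. The implied constants depend only on $\kappa$ and $d$. Including the computation of $X$ and the preparation of the recursive calls, one call therefore takes at most $K\nu^5$ steps outside its recursive calls. We include calls with an empty part in this cost.

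For a graph with nonempty parts, define
\[
\Phi(G)=\nu^5\prod_{i=1}^k|V_i|^{1/(2\kappa)} .
\]
A call with fewer parts has potential at most $\Phi(G)$. For the calls with $k$ parts, we have $|V_i\cap Z^*|\le(\kappa/\lambda)|V_i|$, and $|V_i\cap H|\le\kappa\mu(H)|V_i|$ for every cluster $H$ and every $i$. By Lemma~\ref{lem:separation}, the potentials of these calls sum to at most
\[
\Bigl(\kappa(\kappa/\lambda)^{1/(2\kappa)}+\kappa^5\lambda^{-3}\Bigr)\Phi(G)\le\tfrac12\Phi(G).
\]
In particular, every recursive call has fewer vertices than $G$. By induction on the number of vertices, \Solve$(G)$ takes at most $(4K)^k\Phi(G)$ steps, since
\[
K\Phi(G)+K(4K)^{k-1}\Phi(G)+\tfrac12(4K)^k\Phi(G)\le(4K)^k\Phi(G).
\]
Initially $\Phi(G)\le n^{11/2}$. Also $(4K)^\kappa=O(n^{31/64})$, which is at most $n^{1/2}$ for large $n$. This proves the bound of $n^6$ steps.

It remains to remove the need to know $d$. Build the compatibility graph and try $d=1,2,\dots,n$ in turn, abandoning each run after $n^6$ steps. Return the answer of the first run that finishes. If none finishes, use exhaustive search. This algorithm is always correct. Over a tame language it takes $O(dn^6)$ steps once $n$ exceeds a threshold depending on $\cL$ and $\kappa$, where $d$ is the constant of Lemma~\ref{lem:vc}. Below the threshold, its running time is bounded in terms of $\cL$ and $\kappa$.
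\end{proof}

\begin{remark}\label{rem:computable}
Suppose that from $\kappa_0$ one can compute a relation that no instance over $\cL$ with parameter at most $\kappa_0$ expresses. Then the constants $d$ in Lemma~\ref{lem:vc} and $t$ in Lemma~\ref{lem:spread} are computable, and hence so is $f$.
\end{remark}

\subsection{Wild Languages and Optimality of the Algorithm}\label{sec:hard}

Wildness asserts only that certain instances exist, whereas a reduction must construct them. Heredity and Ramsey's theorem give a normal form that is easy to construct.

\begin{lemma}\label{lem:normal}
Let $\cL$ be wild. Then there are instances $I_2,I_3,\dots$ over $\cL$, all with the same tasks and the same list of constraint scopes, and three tasks $x,y,z$, such that $I_t$ has valid plans $\pi_p$ $(p\in[t]^2)$ with the following properties.
\begin{enumerate}
\item[(a)] $A(s)=\{\pi_p(s):p\in[t]^2\}$ for every task $s$, and every user belongs to some list.
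\item[(b)] Whether $\pi_p(s)=\pi_q(s')$, and whether $(\pi_p(s),\pi_q(s'))$ belongs to the relation of the $j$th constraint, depend only on $s$, $s'$, $j$ and $\sgn(q-p)$. In particular, they do not depend on $t$.
\item[(c)] There are distinct users $u_1,\dots,u_t$ and distinct users $v_1,\dots,v_t$ with $\pi_{(a,b)}(x)=u_a$ and $\pi_{(a,b)}(y)=v_b$. Every valid plan that agrees with $\pi_p$ on $z$ also agrees with it on $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $t'$, take an instance of bounded parameter expressing the incidence relation between the points of $[t']^2$ and its $2t'$ rows and columns. Take two copies of it over the same users, and identify the two tasks that represent points. Call this task $z$, and call the other distinguished tasks $x$ and $y$. Restrict $A(x)$ to the users representing rows and $A(y)$ to those representing columns. For each point $p$, let $\pi_p$ be a valid plan that selects $p$, its row and its column. Different rows are represented by different users, since they contain different points, and the same is true of columns. So (c) holds.

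Colour $(p,q)$ by all the equalities and memberships mentioned in (b), and apply Lemma~\ref{lem:ramsey}. We obtain arbitrarily large subgrids on which these depend only on the sign vector. Up to renaming tasks, there are finitely many possibilities for the tasks, the scopes and the nine resulting colours. One possibility occurs for arbitrarily large subgrids, and hence for every $t\ge2$. Finally, shrink the lists and the user set so that (a) holds. This keeps the plans $\pi_p$ valid and creates no new valid plans. By heredity, the instance is still over $\cL$.
\end{proof}

We use the following result of Marx~\cite[Corollary~6.3]{Marx}, stated there for partitioned subgraph isomorphism. Unless the ETH fails, binary CSP with $m$ constraints, no isolated variables and domain size $t$ cannot be solved in time $f(m)\,t^{o(m/\log m)}$ for any function $f$.

\begin{theorem}\label{thm:hard}
If $\cL$ is wild, then WSP$(\cL)$ is W[1]-hard, and it has no algorithm of running time $f(\kappa)\,n^{o(\kappa/\log\kappa)}$ unless the ETH fails.
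\end{theorem}

\begin{proof}
By (a) and (b), the instance $I_t$ has $O(t^2)$ users and can be constructed, up to renaming them, in time polynomial in $t$ from a fixed finite table. For $Q\subseteq[t]^2$, let $I_t(Q)$ be obtained by restricting $A(z)$ to $\{\pi_p(z):p\in Q\}$. By (c), this instance expresses $Q$ on the tasks $x,y$.

Consider a binary CSP instance with domain $[t]$, with $m$ constraints and no isolated variables. For each variable $i$, create tasks $x_i,y_i$ and join them by a copy of $I_t(\{(a,a):a\in[t]\})$. For each constraint $Q$ on variables $i,j$, join $x_i$ to $y_j$ by a copy of $I_t(Q)$. All copies use the same users and relations, so the result is an instance over $\cL$. It is satisfiable if and only if the CSP instance is, and it has parameter $O(m)$ and $O(t^2)$ users. Since \textsc{Clique} is a special case of binary CSP, WSP$(\cL)$ is W[1]-hard. The lower bound follows from the result of Marx.
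\end{proof}

Theorems~\ref{thm:algorithm} and~\ref{thm:hard} together prove Theorem~\ref{thm:main}.

\section{Unions of Constraint Languages}\label{sec:unions}

A union of tame languages need not be tame: a single equivalence relation is monadically dependent, but Example~\ref{ex:sites} shows that two unrelated ones are wild. In this section we identify constraints that can be added to \emph{every} tame language.

Call $R\subseteq U\times U$ a \emph{$c$-conflict relation} if its complement contains no product $U'\times U''$ with $|U'|=|U''|=c$. Such a relation forbids a sparse, but otherwise arbitrary, set of pairs of users, as a conflict-of-interest rule might. Examples with $c=2$ are $\ne$ and non-incidence between the points and lines of a projective plane. Let $\cL^{+c}$ be obtained from $\cL$ by adding equality and all $c$-conflict relations on $U$ to each $(U,\cR)\in\cL$. This is again a language.

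\begin{theorem}\label{thm:union}
If $\cL$ is tame, then $\cL^{+c}$ is tame for every $c$.
\end{theorem}

\begin{proof}
Suppose that $\cL^{+c}$ is wild, and take the instance $I_t$ of Lemma~\ref{lem:normal} for any $t\ge2c$. We claim that each constraint $(s,s',R)$ with a $c$-conflict relation holds on all of $A(s)\times A(s')$.

If not, then by (a) it fails for some pair $(\pi_p(s),\pi_q(s'))$. We have $p\ne q$, since $\pi_p$ is valid. Choose points $p_1,\dots,p_{2c}$ with $\sgn(p_j-p_i)=\sgn(q-p)$ for all $i<j$. Put $a_i=\pi_{p_i}(s)$ and $b_i=\pi_{p_i}(s')$. Then $(a_i,b_i)\in R$ for all $i$, while (b) gives $(a_i,b_j)\notin R$ for $i<j$. It follows that the $a_i$ are distinct and the $b_i$ are distinct. But $\{a_1,\dots,a_c\}\times\{b_{c+1},\dots,b_{2c}\}$ is disjoint from $R$, a contradiction.

We may therefore delete these constraints from $I_t(Q)$ without changing its valid plans. We remove the equality constraints by merging tasks and intersecting their lists. This does not merge $x$ with $y$, since that would force $u_a=v_b$ for all $a,b$. The result is an instance over $\cL$, of bounded parameter, that expresses $Q$. As $t$ and $Q$ were arbitrary, $\cL$ is wild.
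\end{proof}

For instance, WSP is FPT for the approval rules of Example~\ref{ex:ceilings} combined with arbitrary $2$-conflict relations. This language is neither monadically dependent nor closed under minima, and its WSP is NP-hard because it contains $\ne$.

Following Cohen et al.~\cite{CCGGJ}, a constraint of any arity is \emph{user-independent} if its set of satisfying assignments is invariant under permutations of the users. As they do, we assume that such constraints can be checked in polynomial time. They showed that user-independent constraints can be combined with one equivalence relation. In fact, they can be combined with every tame language.

\begin{corollary}\label{cor:ui}
Let $\cL$ be tame. Then WSP with $k$ tasks, $m$ binary constraints over $\cL$, and any number of user-independent constraints of any arity is FPT with parameter $k+m$.
\end{corollary}

\begin{proof}
Whether a plan satisfies the user-independent constraints depends only on the partition of $S$ into sets of tasks given to the same user. Enumerate the partitions with at most $n$ blocks, and test each on one plan that induces it. For each partition that passes, replace the user-independent constraints by at most $k^2$ constraints with relations $=$ and $\ne$ that enforce the partition. The resulting instances are over $\cL^{+2}$, so Theorems~\ref{thm:algorithm} and~\ref{thm:union} apply.
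\end{proof}

Finally we specialize to a single relation. In \textsc{List Homomorphism} we are given a pattern graph, a host graph, and a list of host vertices for each pattern vertex. We ask for an edge-preserving map that respects the lists. In \textsc{List Subgraph Isomorphism} the map must also be injective. A class of graphs or digraphs closed under isomorphism and induced subgraphs is a language, whose only relation is adjacency.

\begin{corollary}\label{cor:graphs}
Let $\mathcal C$ be a hereditary class of graphs or digraphs. Consider \textsc{List Homomorphism} and \textsc{List Subgraph Isomorphism} with arbitrary $k$-vertex patterns and $n$-vertex hosts from $\mathcal C$. If $\mathcal C$ is tame, then both can be solved in time $f(k)\,n^6$. Otherwise both are W[1]-hard, the second under Turing reductions.
\end{corollary}

\begin{proof}
\textsc{List Homomorphism} is WSP$(\mathcal C)$ with $m\le k^2$, so Theorem~\ref{thm:main} applies. Injectivity is enforced by $\ne$, which preserves tameness by Theorem~\ref{thm:union}. Conversely, a list homomorphism exists if and only if some quotient of the pattern, with the lists of merged vertices intersected, has an injective one. There are at most $k^k$ quotients. For loopless hosts, those with a loop are discarded.
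\end{proof}

In the same way, Theorem~\ref{thm:main} and Corollary~\ref{cor:ui} classify WSP with seniority and user-independent constraints over every hereditary class of partial orders.

\section{Conclusion}\label{sec:conclusion}

We have determined which hereditary languages of binary constraints make WSP fixed-parameter tractable, assuming $\mathrm{FPT}\ne\mathrm{W}[1]$. They are exactly the languages in which instances of bounded parameter cannot express all relations. One algorithm handles all of them, and adding user-independent constraints never changes the classification. Under the ETH there is a wide gap between the two cases: either the exponent of $n$ is at most $6$, or it cannot be made $o(\kappa/\log\kappa)$.

The algorithm is intended to locate the boundary of tractability. Its dependence on the parameter comes from Ramsey's theorem and is very large. The algorithms of~\cite{CCGGJ,CGGJW} are far faster on the languages they cover, and~\cite{DMT26} achieves a smaller exponent on monadically dependent classes.

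Our theorem does not cover arbitrary relations of arity three or more. The proof uses binary constraints in Lemma~\ref{lem:vc}, to bound the number of patterns, and in Lemma~\ref{lem:cut}, where the failure to combine two partial plans is attributed to a single pair of tasks. Tameness makes sense for any bounded arity, and it is natural to ask whether it still implies tractability.

\begin{thebibliography}{99}

\bibitem{Awe} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32(4):804--823, 1985.

\bibitem{Sep} \'E.~Bonnet, S.~Braunfeld, I.~Eleftheriadis, C.~Geniet, N.~M\"ahlmann, M.~Pilipczuk, W.~Przybyszewski, and S.~Toru\'nczyk. Separability properties of monadically dependent graph classes. In \emph{ICALP}, 2025. arXiv:2505.11144.

\bibitem{Bul} A.~Bulatov. Complexity of conservative constraint satisfaction problems. \emph{ACM Trans. Comput. Log.}, 12(4):24, 2011.

\bibitem{CCGGJ} D.~Cohen, J.~Crampton, A.~Gagarin, G.~Gutin, and M.~Jones. Iterative plan construction for the workflow satisfiability problem. \emph{J. Artif. Intell. Res.}, 51:555--577, 2014. arXiv:1306.3649.

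\bibitem{Cr05} J.~Crampton. A reference monitor for workflow systems with constrained task execution. In \emph{SACMAT}, pages 38--47, 2005.

\bibitem{CCGJR} J.~Crampton, R.~Crowston, G.~Gutin, M.~Jones, and M.S.~Ramanujan. Fixed-parameter tractability of workflow satisfiability in the presence of seniority constraints. In \emph{FAW-AAIM}, pages 198--209, 2013.

\bibitem{CGGJW} J.~Crampton, A.~Gagarin, G.~Gutin, M.~Jones, and M.~Wahlstr\"om. On the workflow satisfiability problem with class-independent constraints. arXiv:1504.03561, 2015.

\bibitem{CGY} J.~Crampton, G.~Gutin, and A.~Yeo. On the parameterized complexity and kernelization of the workflow satisfiability problem. \emph{ACM Trans. Inf. Syst. Secur.}, 16(1):4, 2013.

\bibitem{DMPT} J.~Dreier, N.~M\"ahlmann, M.~Pilipczuk, and S.~Toru\'nczyk. Monadically dependent graph classes have almost bounded merge-width. arXiv:2611.06804, 2026.

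\bibitem{DMT24} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. In \emph{STOC}, 2024. arXiv:2403.15201.

\bibitem{DMT26} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms}, 38:68--99, 2011.

\bibitem{GRS} R.L.~Graham, B.L.~Rothschild, and J.H.~Spencer. \emph{Ramsey Theory}. Wiley, second edition, 1990.

\bibitem{Gro} M.~Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. \emph{J. ACM}, 54(1):1, 2007.

\bibitem{GW} G.~Gutin and M.~Wahlstr\"om. Tight lower bounds for the workflow satisfiability problem based on the Strong Exponential Time Hypothesis. \emph{Inf. Process. Lett.}, 116(3):223--226, 2016.

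\bibitem{HW} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{JC} P.~Jeavons and M.~Cooper. Tractable constraints on ordered domains. \emph{Artif. Intell.}, 79(2):327--339, 1995.

\bibitem{JLVW} P.~Jonsson, V.~Lagerkvist, J.M.~de~Vlas, and M.~Wahlstr\"om. Going beyond twin-width? CSPs with unbounded domain and few variables. arXiv:2508.16389, 2025.

\bibitem{KG} D.~Karapetyan and G.~Gutin. Solving the workflow satisfiability problem using general purpose solvers. arXiv:2105.03273, 2021.

\bibitem{MS} N.~M\"ahlmann and S.~Siebertz. Existential positive transductions of sparse graphs. arXiv:2601.15890, 2026.

\bibitem{Marx} D.~Marx. Can you beat treewidth? \emph{Theory Comput.}, 6:85--112, 2010.

\bibitem{Mon} U.~Montanari. Networks of constraints: fundamental properties and applications to picture processing. \emph{Inf. Sci.}, 7:95--132, 1974.

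\bibitem{RW} M.~Roth and P.~Wellnitz. Counting and finding homomorphisms is universal for parameterized complexity theory. In \emph{SODA}, 2020. arXiv:1907.03850.

\bibitem{Sau} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{She} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{WL} Q.~Wang and N.~Li. Satisfiability and resiliency in workflow authorization systems. \emph{ACM Trans. Inf. Syst. Secur.}, 13(4):40, 2010.

\end{thebibliography}
\end{document}
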